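\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{{\rm U}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\sw}[1]{\langle #1\rangle}
\begin{document}
\title[A short proof of the Penkov-Petukhov theorem]{Annihilators of highest weight $\fsl(\infty)$-modules:\\ a short proof of the Penkov-Petukhov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Penkov and Petukhov have shown that the annihilator of a simple highest weight $\fsl(\infty)$-module can be read off from an infinite Robinson-Schensted algorithm. We give a short elementary proof of their theorem, which uses neither the classification nor the integrability of primitive ideals.

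{\bf AMS Classification 2020:} 17B65, 17B35, 05E10, 16D60.
\end{abstract}
\maketitle

\section{Background results}

By Duflo's theorem~\cite{Du}, the annihilators of simple highest weight modules exhaust the primitive ideals of $\U(\fsl(n))$. Joseph found that the Robinson-Schensted algorithm decides when two such annihilators coincide, see~\cite{Jo1, Jo2}.

For $\fsl(\infty)$, the theory begins with Zhilinskii's classification of coherent local systems of finite-dimensional modules~\cite{Zh}. Penkov and Petukhov showed that the annihilators of the proper irreducible systems form a family
$$I(r, g, X, Y),$$
indexed by two nonnegative integers and two Young diagrams~\cite{PP1}, and later that every nonzero primitive ideal belongs to this family~\cite{PP3}. They also proved that a simple highest weight module has nonzero annihilator exactly when its highest weight is locally constant and almost integral, and that the annihilator is then integrable~\cite{PP2}.

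Finally, in~\cite[Theorem~7.1]{PP4} they computed the quadruple $(r,g,X,Y)$ from the highest weight, by means of their Robinson-Schensted algorithm at infinity. Calixto~\cite{Ca} has applied their results to integrable weight modules.

\section{The goal of this paper}

Our goal is a simpler proof of this last theorem, for all splitting Borel subalgebras and all locally constant almost integral weights.

The proof in~\cite{PP4}, the only earlier one known to us, treats two inclusions by different methods. One inclusion rests on~\cite[Lemmas~5.4 and~5.7]{PP2}. The other passes through the centres of the algebras $\U(\fsl(n))$. It needs the integrability theorems of~\cite{PP2, PP3}, the description of all finite-dimensional modules killed by $I(r,g,X,Y)$ from~\cite[Lemma~7.6]{PP1}, and a lemma of Zhilinskii on inclusions of local systems.

We use none of these results. To an ideal $J$ we attach the set $V(J)$ of all highest weights, of all finite lengths, whose simple modules are killed by $J$. This set is Zariski closed and is stable under deleting coordinates. It follows that each time row insertion expels an entry, this entry can be replaced by a free parameter. The replacement is reversible, so both inclusions are obtained at once. When the algorithm stops, we are left with $r$ free parameters followed by a dominant weight, and the branching rule identifies the ideal.

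Two ideas are borrowed. In finite rank, $V(J)$ is essentially Joseph's characteristic variety~\cite{Jo1}, see also~\cite{Du}. The idea of sliding expelled entries along the infinite row and taking a Zariski closure comes from~\cite{PP4}, where it is applied to central characters and yields one inclusion. What is new is to carry it out inside $V(J)$, one insertion at a time.

Sections~\ref{Spre} and~\ref{Srs} set up the statement, and Sections~\ref{Sv}--\ref{Smain} contain the proof. Apart from textbook facts on $\fgl(n)$, we need only the elementary direction of Joseph's theorem, Lemma~\ref{Ljo}. For completeness, that too is proved in the Appendix.

\section{Preliminaries}\label{Spre}
\subsection{Notation}
The ground field $\F$ is algebraically closed of characteristic $0$, and ideals are two-sided. We write $a\ge_\Z b$ if $a-b\in\Z_{\ge0}$, and $a>_\Z b$ if $a-b\in\Z_{>0}$. A Young diagram $X$ has row lengths $X_1\ge X_2\ge\dots$ and column lengths $X'_1\ge X'_2\ge\dots$, both sequences being continued by zeros.

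Let $(S,\prec)$ be a totally ordered set, and let $\fsl(S)$ be the Lie algebra of traceless $S\times S$-matrices with finitely many nonzero entries. Its positive root vectors are the $e_{ij}$ with $i\prec j$. For $f\in\F^S$, we denote by $L_\prec(f)$ the simple module with highest weight $e_{ii}-e_{jj}\mapsto f(i)-f(j)$, and by $I_\prec(f)$ its annihilator in $\U(\fsl(S))$. Neither changes when $f$ is replaced by $f+c$ for a constant $c$. We call $f$ {\it dominant} if $f(i)\ge_\Z f(j)$ for $i\prec j$.

A {\it word} is an element $w=w_1\dots w_n$ of $\F^n$, $n\ge 0$. It defines the $\fsl(n)$-module $L(w)$ and the ideal $I(w)\subset\U(\fsl(n))$. When convenient, $L(w)$ is regarded as the $\fgl(n)$-module with highest weight $w$. Put
$$w^+:=(w_1-1,\dots,w_n-n),\qquad w^*:=(-w_n,\dots,-w_1).$$
Juxtaposition of words, or of sets of words, means concatenation. For instance, $p\,\F\,q$ is the affine line of all words $pxq$ with $x\in\F$. A {\it subword} is obtained by deleting any set of letters. For $f\in\F^S$ we set
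$$\sw f:=\{f(i_1)\dots f(i_n)\mid n\ge0,\ i_1\prec\dots\prec i_n\}.$$

\subsection{Admissible interchanges and row insertion}\label{SSins}
An {\it admissible interchange} is one of the following changes of consecutive letters of a word:
\begin{enumerate}
\item[(i)] $ab\leftrightarrow ba$, where $a-b\notin\Z$;
\item[(ii)] $bca\leftrightarrow bac$, where $a\ge_\Z b>_\Z c$;
\item[(iii)] $acb\leftrightarrow cab$, where $a>_\Z b\ge_\Z c$.
\end{enumerate}
We denote by $\sim$ the equivalence relation which they generate.

\begin{lemma}[Joseph; see the Appendix]\label{Ljo} If $u^+\sim w^+$, then $I(u)=I(w)$.\end{lemma}

A {\it row} is a nonempty word $R$ with $R_1>_\Z\dots>_\Z R_n$. A letter $z$ is {\it inserted} into $R$ as follows. If $R_n>_\Z z$, then $z$ is appended to $R$. Otherwise a letter $y$ is {\it expelled}, and we get a row $R'$ of the same length:
\begin{itemize}
\item if $z-R_n\notin\Z$, then $y=z$ and $R'=R$;
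\item if $z\ge_\Z R_n$, then $y$ is the leftmost letter of $R$ with $z\ge_\Z y$, and $z$ takes its place.
\end{itemize}
In both cases we have Knuth's relation~\cite{Kn}
\begin{equation}\label{Eknu} Rz\sim yR'.\end{equation}
In the first case this follows from (i). In the second, move $z$ to the left by (ii) until it immediately follows $y$, and then move $y$ to the front by (iii).

\subsection{Coherent local systems and the ideals $I(r,g,X,Y)$}
Let $\fsl(\infty)=\fsl(\Theta)$ for a countably infinite set $\Theta$. A fixed enumeration of $\Theta$, unrelated to any order $\prec$, gives $\fsl(\infty)=\bigcup_n\fsl(n)$.

For $0\le k\le n$, let $\omega_k\in\Z^n$ consist of $k$ ones followed by zeros. On level $n$, Zhilinskii's basic systems have the highest weights
$$\mathcal L_i=\{\omega_k\}_{k\le i},\qquad \mathcal R_i=\{\omega_k^*\}_{k\le i},\qquad \mathcal E=\{\omega_k\}_{k\le n},\qquad \mathcal L_i^\infty=\{\text{finite sums of elements of }\mathcal L_i\}.$$
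Given $r,g\in\Z_{\ge0}$ and Young diagrams $X,Y$, consider the following sum of subsets of $\Z^n$:
$$Q_n:=\mathcal L_r^\infty+\sum_{j=1}^{X_1}\mathcal L_{r+X_j'}+\sum_{j=1}^g\mathcal E+\sum_{j=1}^{Y_1}\mathcal R_{Y'_j}.$$
Up to adding constants to weights, this is the $n$th level of the system ${\rm cls}(r,0,g,X,Y)$ of~\cite{PP4}. By definition, $I(r,g,X,Y):=\bigcup_n\bigcap_{\nu\in Q_n}I(\nu)$.

\begin{lemma}\label{Lcls} a) $Q_n$ consists of the dominant words $\nu\in\Z^n$ such that
\begin{equation}\label{Eineq}\nu_i\le g+X_{i-r}\ \text{ for } i>r,\qquad \nu_i\ge -Y_{n+1-i}\ \text{ for all } i.\end{equation}

b) For any fixed $N\ge n$, the set $Q_n$ consists of the highest weights of the $\fgl(n)$-constituents of the modules $L(\lambda^{k,N})$, where $k$ runs over the integers $\ge g+X_1$ and
$$\lambda^{k,N}:=(\underbrace{k,\dots,k}_{r},\ g+X_1,\dots,g+X_N,\ -Y_N,\dots,-Y_1).$$
\end{lemma}
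\begin{proof} a) In a sum defining an element of $Q_n$, all summands are dominant. At most $Y_{n+1-i}$ of them contribute $-1$ to the $i$th letter and, for $i>r$, at most $g+X_{i-r}$ contribute $+1$. This gives~\eqref{Eineq}. Conversely, a dominant $\nu\in\Z^n$ equals $\sum_{j\ge1}(\omega_{k_j}+\omega^*_{l_j})$, where $k_j$ counts the letters $\ge j$ and $l_j$ counts the letters $\le -j$. From~\eqref{Eineq} we get $k_{g+j}\le r+X'_j$ and $l_j\le Y'_j$ for all $j\ge1$, so $\nu\in Q_n$.

b) By the Gelfand-Tsetlin rule, for dominant $\lambda\in\Z^m$ and $\nu\in\Z^n$ with $m\ge n$, the $\fgl(n)$-module $L(\nu)$ occurs in $L(\lambda)$ if and only if $\lambda_i\ge\nu_i\ge\lambda_{i+m-n}$ for all $i$. For $\lambda=\lambda^{k,N}$, these are the inequalities~\eqref{Eineq} together with $\nu_i\le k$ for $i\le r$.
\end{proof}
By b), restricting the modules of level $n+1$ produces exactly the modules of level $n$. Hence
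\begin{equation}\label{Elevel} I(r,g,X,Y)\cap\U(\fsl(n))=\bigcap_{\nu\in Q_n}I(\nu).\end{equation}

\subsection{Highest weights for $\fsl(\infty)$}\label{SSpref}
We follow the terminology of~\cite{PP4}. Let $\prec$ be a total order on $\Theta$. A function $f\in\F^\Theta$ is {\it almost integral} if its values outside some finite subset of $\Theta$ are congruent modulo $\Z$. It is {\it locally constant} if $\Theta$ is a union of finitely many intervals $S_1\prec\dots\prec S_k$ on each of which $f$ is constant. Changing the order inside such intervals gives an {\it $f$-equivalent} order, and clearly does not change $\sw f$.

A partition of $\Theta$ into consecutive intervals $\Theta_1,\dots,\Theta_t$, $t\ge2$, is {\it $f$-preferred} if their order types are $\Z_{>0},\Z,\dots,\Z,\Z_{<0}$ and, for each $i<t$, the function $f$ takes one and the same value far to the right in $\Theta_i$ and far to the left in $\Theta_{i+1}$. For locally constant $f$, some $f$-equivalent order admits such a partition: reorder each infinite $S_j$ as $\Z_{>0}$ followed by $\Z_{<0}$, and cut between the two halves.

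\section{Robinson-Schensted algorithm at infinity}\label{Srs}

Let $f$ be a locally constant almost integral function on $\Z_{<0}$, $\Z_{>0}$ or $\Z$. Write $h^-(f)$ and $h^+(f)$ for its values at $i\ll0$ and $i\gg0$, when defined, and put $f^+(i):=f(i)-i$, $f^*(i):=-f(-i)$. We recall the algorithm of~\cite{PP4}, recording its output as an integer $r(f)$ and a dominant function $\bar f$.

\subsection{Left-infinite case}
Start with a left-infinite row $(f^+(i))_{i\le i_0}$, and insert the remaining entries of $f^+$ from left to right by the rule of Subsection~\ref{SSins}. The choice of $i_0$ is immaterial. Let $r(f)$ be the number of expelled letters. The final row, indexed by $\Z_{<0}$, equals $\bar f^+$ for a dominant function $\bar f$. For $i\ll0$ we have $\bar f^+(i)=f^+(i-r(f))$. Therefore
$$\bar f(-i)=h^-(f)+r(f)-Y_i\qquad(i\ge1)$$
for a Young diagram $Y=Y(f)$.

\subsection{Right-infinite case}
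Put $r(f):=r(f^*)$, $X=X(f):=Y(f^*)$ and $\bar f:=(\overline{f^*})^*+r(f)$. Then
$$\bar f(i)=h^+(f)+X_i\qquad(i\ge1).$$

\subsection{Two-sided case}\label{SStwo}
Insert from left to right as in the left-infinite case. Since $h^+(f)-h^-(f)\in\Z$, there is $N$ such that, for every $i\ge N$, we have $f(i)=h^+(f)$ and the entry $f^+(i)$ is appended to the row. Let $f'$ be the sequence $(f(i))_{i\le N}$, reindexed by $\Z_{<0}$. The total number of expelled letters is $r(f):=r(f')$, and $\overline{f'}$ ends with $h^+(f)$. Let $\bar f$ be $\overline{f'}$ followed by $h^+(f),h^+(f),\dots$ This dominant sequence descends from $h^-(f)+r(f)$ to $h^+(f)$, and we put
$$g(f):=h^-(f)+r(f)-h^+(f).$$

In~\cite{PP4} the expelled letters are further arranged into the lower rows of an infinite tableau and into finite tableaux, one box per letter. Only their number enters the theorem. In the notation used there, the final row is $\overline{\rm seq}(f^+)$ and $r(f)=|\underline{\rm seq}(f^+)|$ in the left-infinite and two-sided cases.

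\section{One attribute of an ideal in $\U(\fsl(\infty))$}\label{Sv}

For an ideal $J\subset\U(\fsl(\infty))$, put $J_n:=J\cap\U(\fsl(n))$ and
$$V(J):=\bigsqcup_{n\ge0}\{w\in\F^n\mid J_n\subset I(w)\}.$$

\begin{lemma}\label{Lv} a) $V(J)\cap\F^n$ is Zariski closed. In particular, $V(J)$ contains every line $p\,\F\,q$ which it meets in infinitely many points.

b) A subword of a word in $V(J)$ lies in $V(J)$.

c) For any total order $\prec$ on $\Theta$ and any $f\in\F^\Theta$, we have $J\subset I_\prec(f)$ if and only if $\sw f\subset V(J)$.
\end{lemma}
\begin{proof} Let $(S,\prec)$ be totally ordered, let $\fsl(S)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the triangular decomposition, and let $\pi$ be the projection of $\U:=\U(\fsl(S))$ onto $\U(\mathfrak h)$ along $\mathfrak n^-\U+\U\mathfrak n^+$. If $v$ is a highest weight vector of $L_\prec(f)$ and $u\in\U$, the highest weight component of $uv$ is $\pi(u)(f)\,v$. For an ideal $K\subset\U$, the submodule $KL_\prec(f)=Kv$ either is zero or contains $v$. Hence
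\begin{equation}\label{Ehc} K\subset I_\prec(f)\iff \pi(u)(f)=0\ \text{ for all } u\in K.\end{equation}
This proves a).

Every $u\in \U$ lies in $\U(\fsl(T))$ for a finite $T\subset S$. By the Poincar\'e-Birkhoff-Witt theorem, $\pi$ restricts on this subalgebra to the projection defined by $(T,\prec)$. So~\eqref{Ehc} shows that
$$K\subset I_\prec(f)\iff K\cap\U(\fsl(T))\subset I_\prec(f|_T)\ \text{ for all finite } T\subset S.$$
Each ideal $J_m$ is stable under conjugation by ${\rm GL}(m)$, in particular by permutation matrices. Therefore any bijection of a finite set $T\subset\Theta$ with $\{1,\dots,n\}$ identifies $J\cap\U(\fsl(T))$ with $J_n$. Taking $K=J_m$ in the last equivalence gives b), and taking $K=J$ gives c).
\end{proof}

\begin{definition} For sets of words $A$ and $B$, we write $A\approx B$ if
$$pAq\subset V(J)\iff pBq\subset V(J)$$
for all ideals $J$ and all words $p,q$.\end{definition}

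This equivalence relation respects unions and concatenation. It also respects the operation $*$, because the automorphism $e_{ij}\mapsto-e_{ji}$ sends $I(w)$ to $I(w^*)$, and so sends $J$ to an ideal $J'$ with $V(J')=V(J)^*$. Moreover, $u^+\sim w^+$ implies $(puq)^+\sim(pwq)^+$, so Lemma~\ref{Ljo} gives
\begin{equation}\label{Eapp} u^+\sim w^+\ \Longrightarrow\ u\approx w.\end{equation}

\begin{lemma}\label{Lmove} $A\,\F^r\approx\F^r(A+r)$ for every set of words $A$, where $A+r$ is obtained by adding $r$ to all letters.\end{lemma}
\begin{proof} It suffices to treat the case where $r=1$ and $A$ is a single letter $a$. By (i) and~\eqref{Eapp}, we have $(a,x)\approx(x-1,a+1)$ for the infinitely many $x\notin a+\Z$. Now apply Lemma~\ref{Lv}~a).\end{proof}

\section{The main result for Dynkin Borel subalgebras}

Dynkin Borel subalgebras are those given by the orders $\Z_{<0}$, $\Z_{>0}$ and $\Z$. The following proposition is the key step: every expelled letter becomes a free parameter.

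\begin{proposition}\label{Pkey} For $f$ as in Section~\ref{Srs}, we have $\sw f\approx\F^{r(f)}\sw{\bar f}$.\end{proposition}
\begin{proof} Let $f$ be left-infinite, and suppose first that only the last entry of $f^+$ has to be inserted. If it is appended, then $r(f)=0$ and $\bar f=f$. Otherwise $r(f)=1$ and a letter $y$ is expelled. Denote by $f_{[n]}$ the word formed by the last $n$ values of $f$. Applying~\eqref{Eknu} to the last $n$ entries of the row, and then~\eqref{Eapp}, we obtain
\begin{equation}\label{Eslide} f_{[n+1]}\approx(y-n-1)\,\bar f_{[n]}\qquad\text{for all } n\gg0.\end{equation}

Assume that $p\sw fq\subset V(J)$, and let $w\in\sw{\bar f}$. For all $n\gg0$, the word $w$ is a subword of $\bar f_{[n]}$, so $p\,(y-n-1)\,w\,q\in V(J)$ by~\eqref{Eslide} and Lemma~\ref{Lv}~b). These are infinitely many points of the line $p\,\F\,wq$, which therefore lies in $V(J)$. Conversely, assume that $p\,\F\sw{\bar f}q\subset V(J)$. Then $pf_{[n+1]}q\in V(J)$ for $n\gg0$ by~\eqref{Eslide}, and passing to subwords gives $p\sw fq\subset V(J)$. Thus $\sw f\approx\F\sw{\bar f}$.

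For a general left-infinite $f$, we use induction on the number of insertions. Write $f=f'x$, where $x$ is the last letter, and put $\varphi:=\overline{f'}x$, all sequences being indexed by $\Z_{<0}$. The last insertion for $f$ is the only insertion needed for $\varphi$. Hence $\bar\varphi=\bar f$, $r(f)=r(f')+r(\varphi)$, and
$$\sw f=\sw{f'}\sw x\approx\F^{r(f')}\sw{\varphi}\approx\F^{r(f)}\sw{\bar f}.$$

If $f$ is right-infinite, apply $*$ to the result for $f^*$, and then use Lemma~\ref{Lmove}:
$$\sw f\approx\sw{(\overline{f^*})^*}\,\F^{r(f)}\approx\F^{r(f)}\sw{\bar f}.$$
If $f$ is two-sided, take the result for the sequence $f'$ of Subsection~\ref{SStwo}, and concatenate both sides on the right with $\sw{h^+(f),h^+(f),\dots}$.
\end{proof}

We say that a dominant function $\mu$ on an infinite totally ordered set has {\it type} $(g,X,Y)$ if, for some $a\in\F$ and all $i\ge1$, its $i$th largest value is $a+g+X_i$ and its $i$th smallest value is $a-Y_i$. Values are counted with multiplicity.

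\begin{proposition}\label{Pdom} Let $\prec$ be a total order on $\Theta$, and let $f\in\F^\Theta$. If $\sw f\approx\F^r\sw\mu$ for a dominant function $\mu$ of type $(g,X,Y)$, then $I_\prec(f)=I(r,g,X,Y)$.\end{proposition}
\begin{proof} We show that the two ideals contain the same ideals $J$. By Lemma~\ref{Lv}~c) and~\eqref{Elevel}, this means that
$$\F^r\sw\mu\subset V(J)\iff Q_n\subset V(J)\ \text{ for all } n.$$
Since $V(J)$ is stable under adding a constant to all letters, we may assume here that $a=0$.

The set $\F^r\sw\mu$ contains all words $\lambda^{k,N}$. If it lies in $V(J)$, then $J_n$ kills the modules $L(\lambda^{k,n})$ and hence their constituents. So $Q_n\subset V(J)$ by Lemma~\ref{Lcls}~b).

Conversely, a word $w\in\sw\mu$ of length $m$ is dominant and satisfies $-Y_{m+1-i}\le w_i\le g+X_i$. By Lemma~\ref{Lcls}~a), we have $xw\in Q_{r+m}$ for every dominant $x\in\Z^r$ with all letters $\ge g+X_1$. Such words $x$ are Zariski dense in $\F^r$. So $Q_{r+m}\subset V(J)$ implies $\F^rw\subset V(J)$ by Lemma~\ref{Lv}~a).
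\end{proof}

Taking $\mu=\bar f$, we recover Propositions~6.1--6.3 of~\cite{PP4}.

\begin{corollary}\label{Cdyn} For a locally constant almost integral function $f$ on $\Z_{<0}$, $\Z_{>0}$ or $\Z$, the ideal $I_<(f)$ equals, respectively,
$$I(r(f),0,\emptyset,Y(f)),\qquad I(r(f),0,X(f),\emptyset),\qquad I(r(f),g(f),\emptyset,\emptyset).$$
\end{corollary}

\section{The main result}\label{Smain}

Let $\prec$ be any total order on $\Theta$, and let $f\in\F^\Theta$ be locally constant and almost integral. Take any $f$-equivalent order with an $f$-preferred partition $\Theta_1,\dots,\Theta_t$. Put $f_i:=f|_{\Theta_i}$ and
$$r_i:=r(f_i),\qquad g_i:=g(f_i)\ \ (1<i<t),\qquad X:=X(f_1),\qquad Y:=Y(f_t).$$
By Corollary~\ref{Cdyn}, these are the parameters of the annihilators of the simple $\fsl(\Theta_i)$-modules with highest weights $f_i$.

\begin{theorem}[{Penkov-Petukhov~\cite[Theorem~7.1]{PP4}}]\label{Tmain}
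$$I_\prec(f)=I(r_1+\dots+r_t,\ g_2+\dots+g_{t-1},\ X,\ Y).$$\end{theorem}
\begin{proof} Put $s_i:=r_{i+1}+\dots+r_t$ for $0\le i\le t$. Proposition~\ref{Pkey} and Lemma~\ref{Lmove} give
$$\sw f=\sw{f_1}\cdots\sw{f_t}\approx\F^{r_1}\sw{\bar f_1}\cdots\F^{r_t}\sw{\bar f_t}\approx\F^{s_0}\sw{\bar f_1+s_1}\cdots\sw{\bar f_t+s_t}=\F^{s_0}\sw\mu,$$
where $\mu$ is the concatenation of the dominant sequences $\bar f_i+s_i$. As the partition is $f$-preferred, consecutive sequences have matching ends:
$$h^+(\bar f_i+s_i)=h^+(f_i)+s_i=h^-(f_{i+1})+r_{i+1}+s_{i+1}=h^-(\bar f_{i+1}+s_{i+1}).$$
Hence $\mu$ is dominant. Its first part exceeds its limit value by $X$, its $i$th part descends by $g_i$ for $1<i<t$, and its last part falls below its limit value by $Y$. So $\mu$ has type $(g_2+\dots+g_{t-1},X,Y)$, and Proposition~\ref{Pdom} completes the proof.
\end{proof}

\section{An example}
Let $t=3$, $\alpha\notin\Z$, and
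$$f_1=(5,3,3,\dots),\qquad f_2=(\dots,3,3,\alpha,0,0,\dots),\qquad f_3=(\dots,0,0,-2,-2,1).$$
The sequence $f_1$ is dominant, so $r_1=0$. In $f_2^+$ only the nonintegral entry is expelled, so $r_2=1$ and $\bar f_2=(\dots,4,4,0,0,\dots)$. In $f_3^+=(\dots,5,4,1,0,2)$ the entry $2$ expels $1$, so $r_3=1$ and $\bar f_3=(\dots,1,1,0,-1)$. Moving the two free letters to the front, we get $\sw f\approx\F^2\sw\mu$ with
$$\mu=(7,5,5,\dots)(\dots,5,5,1,1,\dots)(\dots,1,1,0,-1).$$
Thus $I_\prec(f)=I(2,4,(2),(2,1))$.

\section*{Appendix: proof of Lemma~\ref{Ljo}}

The lemma is classical. So are the tools used below, namely reduction to rank two (cf.~\cite{Du, Jo1}) and the realization of a generalized Verma module by differential operators. We write $L[v]:=L(w)$ and $I[v]:=I(w)$ when $v=w^+$.

{\it Step 1: if $v'$ is a permutation of $v$ and $I[v]\subset I[v']$, then $I[pvq]\subset I[pv'q]$.}
Let $k$ and $n$ be the lengths of $v$ and $pvq$. Let $\mathfrak l=\fsl(k)\oplus\mathfrak z\subset\fsl(n)$ be the Levi subalgebra, with centre $\mathfrak z$, defined by the positions of $v$, and let $\mathfrak u^\pm$ be the corresponding nilradicals. The projection $\pi_{\mathfrak l}$ of $\U=\U(\fsl(n))$ onto $\U(\mathfrak l)$ along $\mathfrak u^-\U+\U\mathfrak u^+$ is a $\U(\mathfrak l)$-bimodule map, so it sends ideals to ideals. Also $\pi\circ\pi_{\mathfrak l}=\pi$. The criterion~\eqref{Ehc} holds for $\mathfrak l$ with the same proof. Hence an ideal $K\subset\U$ kills a simple highest weight module if and only if $\pi_{\mathfrak l}(K)$ kills the simple $\mathfrak l$-module with the same highest weight. For $pvq$ and $pv'q$, these $\mathfrak l$-modules are $L[v]$ and $L[v']$, with $\mathfrak z$ acting by the same character. The claim follows.

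{\it Step 2: a cyclic shift.}
Let $v=w^+\in\F^n$, where $w_2\dots w_n$ is dominant, and let $E$ be the finite-dimensional $\fgl(n-1)$-module $L(w_2\dots w_n)$. The generalized Verma module of $\fgl(n)$ with highest weight $w$ and Levi subalgebra $\fgl(1)\oplus\fgl(n-1)$ is $M[v]=\F[\xi_2,\dots,\xi_n]\otimes E$. For $i,j\ge2$, let $E_{ij}$ denote the action of $e_{ij}$ on $E$. Then the action on $M[v]$ is
$$e_{i1}=\xi_i,\qquad e_{ij}=\xi_i\partial_j+E_{ij},\qquad e_{11}=w_1-\sum_k\xi_k\partial_k,\qquad e_{1j}=e_{11}\partial_j-\sum_k\partial_kE_{kj}.$$
It factors through $D\otimes{\rm End}\,E$, where $D$ is the Weyl algebra, and $D\otimes{\rm End}\,E$ acts faithfully on $M[v]$. We claim that
\begin{equation}\label{Ecyc}{\rm Ann}_{\U(\fsl(n))}M'\subset I[v_2\dots v_nv_1]\quad\text{for every submodule } M'\subset M[v] \text{ of finite codimension}.\end{equation}
Indeed, $M'$ is graded by degree, so it contains $\xi_2^NM[v]$ for some $N$. As $D$ is a domain, ${\rm Ann}\,M'$ maps to zero in $D\otimes{\rm End}\,E$. It therefore kills the module $(D/\sum_iD\xi_i)\otimes E$. Let $\delta$ be the class of $1\in D$, so that $\xi_i\delta=0$, $\xi_i\partial_i\delta=-\delta$, and $\xi_i\partial_j\delta=0$ for $i\ne j$. The tensor product of $\delta$ with a highest weight vector of $E$ is a highest weight vector for the order $2\prec\dots\prec n\prec1$. Its weight, read in this order, is $u=(w_2-1,\dots,w_n-1,w_1+n-1)$, and $u^+=v_2\dots v_nv_1$. Since ideals are stable under permutation matrices, \eqref{Ecyc} follows.

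{\it Step 3: the interchanges.}
Unless $a>_\Z b$, the Verma module $M[ab]$ is simple, and~\eqref{Ecyc} gives $I[ab]\subset I[ba]$. By Step~1, this settles (i) and gives $I[bca]\subset I[bac]$ in (ii).

For the reverse inclusion, consider $M[abc]$ with $a\ge_\Z b>_\Z c$. By Harish-Chandra's theorem, its composition factors have the form $L[xyz]$, where $xyz$ is a permutation of $abc$. By the Clebsch-Gordan rule, the $\fgl(2)$-module $\F[\xi_2,\xi_3]\otimes E$ is multiplicity free, with highest weights $(y+2,z+3)$ where $y\ge_\Z b>_\Z z\ge_\Z c$. This forces $z=c$ in a composition factor. So only $L[abc]$ and $L[bac]$ can occur, each at most once. If $a=b$, then $M[abc]=L[bac]$. If $a\ne b$, then the simple quotient $L[abc]$ is finite dimensional. In both cases $L[bac]$ is a submodule of finite codimension, and~\eqref{Ecyc} gives $I[bac]\subset I[bca]$. By Step~1, this settles (ii).

Finally, the automorphism $e_{ij}\mapsto-e_{ji}$ sends $I(w)$ to $I(w^*)$, and $(w^*)^+=(w^+)^*-(n+1)$. Since $*$ exchanges (ii) and (iii), the lemma is proved.\qed

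\end{document}
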